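\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calF{\mathcal{F}}
\newcommand{\Pass}{\textsc{Pass}}
\newcommand{\Av}{A_{\mathrm{v}}}
\newcommand{\Ah}{A_{\mathrm{h}}}

\title{A Simple Optimal Algorithm for Minimum-Link Rectilinear Paths\\ in Rectilinear Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit minimum-link rectilinear paths among $h$ pairwise-disjoint rectilinear obstacles with $n$ vertices in all. Mitchell, Polishchuk, Sysikaski, and Wang proved that, for a triangulated free space and a fixed source, $O(n+h\log h)$ time suffices to build a linear-size structure that reports link distances in $O(\log n)$ time and paths in constant time per link. We give a short proof of this theorem. The algorithm is a plain breadth-first search by staged illumination, and its analysis consists of two counting arguments. The first shows that the light needs to wait in a heap at only $O(h)$ places. The second shows that only $O(h)$ operations on sets of light beams take more than constant time. No general position assumption is needed.
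\end{abstract}

\section{Introduction}
\label{sec:intro}

In wire routing and in motion planning, the bends of a path often cost more than its length; see the survey \cite{MSD}. This paper concerns axis-parallel paths with the fewest bends, and gives a short proof of the optimal time bound for finding them.

Let $\calP$ be a set of $h$ pairwise-disjoint obstacles in the plane. Each is a simple polygon with axis-parallel edges, and together they have $n$ vertices. By a \emph{path} we mean a polygonal path with axis-parallel edges, or \emph{links}, that avoids the interiors of the obstacles. A \emph{min-link path} between two points is one with the fewest links, and this number is their \emph{link distance}. Given a source $s$, we want a \emph{link distance map}: a data structure that reports the link distance from $s$ to a query point $t$ in $O(\log n)$ time, and a min-link path in additional time proportional to its number of links.

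\subsection{Previous Work}

For a simple rectilinear polygon, de Berg \cite{dB} built such a map in $O(n\log n)$ time, and linear time was reached in \cite{LMS,Sch}. Among obstacles, Imai and Asano \cite{IA} found min-link paths in $O(n\log n)$ time and space by a breadth-first search in an intersection graph. Das and Narasimhan \cite{DN} and Sato, Sakanaka, and Ohtsuki \cite{SSO} reduced the space to $O(n)$. A simpler algorithm with the same bounds is due to Mitchell, Polishchuk, and Sysikaski \cite{MPS}. The known lower bound is $\Omega(n+h\log h)$ \cite{DN,MSD}.

Mitchell, Polishchuk, Sysikaski, and Wang \cite{MPSW} obtained $O(n+h\log h)$ time for a triangulated free space. They combine the method of \cite{DN} with the corridor structure of \cite{KMM}. Their algorithm labels a whole corridor as soon as the search enters it. The resulting labels are tentative, and a Dijkstra-like process settles them. This calls for an extra heap with a tie-breaking rule, three invariants, a long case analysis of interleaved sweeps, and separate routines for processing and post-processing corridors. Later work, such as \cite{ACK}, uses the result as a black box, and we know of no other proof. Recently, Chan \cite{Chan} computed trapezoidal decompositions and triangulations of polygons with holes in $O(n+h\log h)$ time, and pointed out that this applies to \cite{MPSW}.

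\subsection{Our Results}

We reprove the theorem of \cite{MPSW}: a link distance map of size $O(n)$ can be built in $O(n+h\log h)$ time. Our algorithm has one propagation routine, never computes a tentative distance, and treats degenerate inputs like any others. As in \cite{MPSW}, it starts from the vertical and horizontal decompositions of the free space. Beyond these, we quote only point location and balanced search trees. No earlier result on link distance is used.

\subsection{Algorithm Overview}

The framework is that of Das and Narasimhan \cite{DN}. In each phase, the parts of the vertical decomposition that were reached last shine horizontal light, first to the right and then to the left. A heap orders each sweep, and search trees hold the beams of light. Both structures normally cost logarithmic time per step, and we remove these costs separately.

First, we let light wait in the heap only at the $O(h)$ \emph{junctions} of the corridor structure. Everywhere else it moves on at once, without being merged with other light. This may repeat work, but only by a factor of two, because at most two routes lead from the junctions to any other place.

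Second, since beam sets are merged only at junctions, there are $O(h)$ merges. A set can be cut in constant time at its lowest or highest beam, and a potential function shows that the number of all other cuts is at most three times the number of merges.

From \cite{MPSW} we borrow the use of four maps, the idea of using junctions for this problem, and the pointers to the two extreme beams, which are used there inside one corridor. Cheap splitting near the ends of a list is also the principle of finger search trees \cite{HMRT}. The new ingredients are the two counting arguments, Lemmas~\ref{lem:deliveries} and~\ref{lem:beams}. They let the phases run in their natural order, so that corridors need no algorithm of their own.

Section~\ref{sec:pre} reduces the problem to computing levels in a decomposition. Section~\ref{sec:main} gives the algorithm and the theorem, with the implementation of beam sets deferred to Section~\ref{sec:beams}. Section~\ref{sec:conclude} has closing remarks.

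\section{Preliminaries}
\label{sec:pre}

Let $\calR$ be a simple rectilinear polygon whose interior contains the obstacles, and count its vertices in $n$. The \emph{free space} $\calF$ is $\calR$ minus the interiors of the obstacles, and $s\in\calF$. We consider paths in $\calF$.\footnote{For paths in the whole plane, take for $\calR$ a rectangle that also has $s$ in its interior, and replace a query $t$ by the nearest point $t'$ of $\calR$. Projection onto $\calR$ turns an $s$-$t$ path into an $s$-$t'$ path with no more links. Conversely, an $s$-$t'$ path becomes an $s$-$t$ path if the sides of $\calR$ that separate $t$ from $\calR$ are pushed out to $t$, together with the corners of the path that lie on them.} We use three published results.

\begin{enumerate}
\item[(F1)] The trapezoidal decomposition of a polygon with $n$ vertices and $h$ holes can be computed in $O(n+h\log h)$ time \cite{Chan}.
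\item[(F2)] A connected plane straight-line graph with $m$ edges can be preprocessed in $O(m)$ time so that the face, edge, or vertex containing a query point is found in $O(\log m)$ time (\cite{Kir}, with the faces triangulated by \cite{Cha}).
\item[(F3)] Sorted lists with at most $m$ items can be kept in balanced binary search trees, one node per item, with search, insertion, deletion, split, and concatenation in $O(\log m)$ time \cite[Chapter~4]{Tar}.
\end{enumerate}
Fact (F1) only supplies the decompositions, which \cite{MPSW} derives from the given triangulation. With it, the triangulation is not needed.

\subsection{The Vertical Decomposition}

A \emph{diagonal} is a maximal vertical segment in $\calF$ that contains $s$ or a vertex of $\calF$. (Unlike in \cite{MPSW}, it includes the obstacle edges along which it runs.) Removing the diagonals cuts $\calF$ into \emph{cells}, which are rectangles of the form $(x_1,x_2)\times[y_1,y_2]$. Cells and diagonals are both called \emph{pieces}. The pieces partition $\calF$, and every vertical segment in $\calF$ lies in a single piece. Each piece $P$ is a product $X(P)\times Y(P)$, where $Y(P)$ is a closed interval of \emph{heights}.

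Let $G$ be the graph on the pieces that joins each cell to the two diagonals containing its left and right sides. It is connected and has size $O(n)$. Every neighbor of a piece is a \emph{left} or a \emph{right} neighbor. Since pieces are disjoint, the right neighbors of a piece have pairwise-disjoint height intervals, and so do the left neighbors. We store both lists from bottom to top. All of this is read off the trapezoidal decomposition in $O(n)$ time: break ties between abscissas by a symbolic shear, collapse the trapezoids of width zero, and add the diagonal $r$ through $s$.

\begin{observation}\label{obs:euler}
The number of edges of $G$ minus the number of its nodes is $h-1$.
\end{observation}
\begin{proof}
Suppose there are $c$ cells and $d$ diagonals, and consider the plane graph formed by the diagonals and the boundary of $\calF$. It is connected, as the diagonal through a topmost vertex of an obstacle ends on a higher obstacle or on the boundary of $\calR$. Its vertices and vertical edges form $d$ disjoint paths. It has $2c$ horizontal edges, the tops and bottoms of the cells, and $c+h+1$ faces. Euler's formula gives $d-2c+(c+h+1)=2$, so $c-d=h-1$. The graph $G$ has $2c$ edges and $c+d$ nodes.
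\end{proof}

Two pieces \emph{see} each other \emph{at height $y$} if a horizontal segment in $\calF$ at that height meets both. Equivalently, one can walk from one to the other in $G$, always to a right neighbor, through pieces whose height intervals all contain $y$.

\subsection{Levels and Link Distances}

We let links have length zero, and require them to be alternately horizontal and vertical. This does not change the link distance between distinct points. As in \cite{MPSW}, an \emph{h-v-path} starts with a horizontal link and ends with a vertical one, and v-v-, v-h-, and h-h-paths are named in the same way.

Given a set $A$ of pieces, the \emph{level} of a piece $Q$ is the least $k$ for which there is a sequence $P_0,\dots,P_k$ with $P_0\in A$ and $P_k=Q$ in which consecutive pieces see each other. We need two choices of $A$. One is $\Av=\{r\}$. The other is the set $\Ah$ of pieces met by the maximal horizontal segment in $\calF$ through $s$, which is found in $O(n)$ time by walking in $G$. Both contain $r$ and induce connected subgraphs of $G$. The next lemma is a form of the standard reduction to breadth-first search \cite{IA,MPS,ACK}.

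\begin{lemma}\label{lem:levels}
Let $t$ be a point in a piece of level $k$. If $A=\Av$, then the fewest links in a v-v-path from $s$ to $t$ is $2k+1$. If $A=\Ah$, then the fewest links in an h-v-path from $s$ to $t$ is $2k+2$. Given the sequence $P_0,\dots,P_k$ and heights at which consecutive pieces see each other, such a path can be written down in $O(k+1)$ time.
\end{lemma}
\begin{proof}
Take a path of the stated kind, and list the pieces containing its vertical links. The first is in $A$, the last contains $t$, and consecutive ones see each other along the horizontal links. So there are at least $k+1$ vertical links, which gives both lower bounds.

Conversely, let $P_{j-1}$ see $P_j$ at height $y_j$ for $1\le j\le k$, and put $y_0=y(s)$ and $y_{k+1}=y(t)$. Choose any $x_j\in X(P_j)$, with $x_k=x(t)$. Since pieces are products, the path
\[
(x_0,y_0),\ (x_0,y_1),\ (x_1,y_1),\ (x_1,y_2),\ \dots,\ (x_k,y_k),\ (x_k,y_{k+1})
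\]
lies in $\calF$. It has $2k+1$ links and ends at $t$. If $A=\Av$, it starts at $s$. If $A=\Ah$, one more horizontal link joins $s$ to its start.
\end{proof}

\section{The Main Scheme of the Algorithm}
\label{sec:main}

Fix $A\in\{\Av,\Ah\}$. In this section we compute the levels of all pieces.

\subsection{Junctions and Routes}

Repeatedly delete from $G$ a node of degree one other than $r$, and call what remains the \emph{core}. The deleted nodes form trees, each hanging from the core by a single edge. The \emph{junctions} are $r$ and the nodes of degree at least three in the core. They are found in $O(n)$ time. Every junction is a diagonal, because cells have degree two in $G$. A \emph{route} is a simple path in $G$, with at least one edge, that starts at a junction and has no junction as an interior node.

\begin{observation}\label{obs:routes}
\begin{enumerate}
\item[(a)] The core degrees of the junctions other than $r$ sum to at most $6h$.
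\item[(b)] A route that ends at a junction is determined by its last edge, which is a core edge. At most two routes end at any other node.
\end{enumerate}
\end{observation}
\begin{proof}
(a) Deleting a leaf removes one node and one edge. So, by Observation~\ref{obs:euler}, the values $\deg-2$ sum to $2h-2$ over the core. The node $r$ contributes at least $-2$, and the non-junctions contribute $0$. The other junctions thus contribute at most $2h$, and each satisfies $\deg\le 3(\deg-2)$.

(b) A simple path that leaves the core cannot return to it. Hence a route that ends in the core lies in the core, and its interior nodes have degree two there. It is recovered from its last edge by walking backwards to the first junction. This proves the claims for core nodes. A route to a deleted node ends with the unique path from the core node $P$ where its tree hangs. If $P$ is a junction, the route starts at $P$. Otherwise it extends one of the at most two routes to $P$.
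\end{proof}

\subsection{The Algorithm}

A \emph{beam} is a closed interval of heights, possibly a single point, tagged with a piece called its \emph{generator}. A \emph{beam set} consists of pairwise-disjoint beams. We can create a set with one beam, read the lowest beam of a set or learn that it is empty, and discard a set. Two further operations consume their arguments and preserve the tags:
\begin{itemize}
\item a \emph{cut} of $B$ at height $y$ produces the sets $B\cap(-\infty,y]$ and $B\cap[y,\infty)$;
\item a \emph{merge} unites two non-empty sets, one of which lies entirely below the other.
\end{itemize}
Lemma~\ref{lem:beams} in Section~\ref{sec:beams} shows that $N$ operations, of which $M$ are merges, take $O(N+M\log(M+2))$ time in total.

Let $V_0=A$. Phase $i=1,2,\dots$ computes a set $V_i$, and we stop when it is empty. Throughout phase $i$, the pieces of $V_0\cup\dots\cup V_{i-1}$ are \emph{lit} and all others are \emph{dark}. The phase runs a \emph{right-sweep} and then its mirror image, a \emph{left-sweep}. Each sweep \emph{marks} some dark pieces, and $V_i$ consists of those marked by either. Note that a marked piece stays dark until the phase ends.

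The right-sweep uses a heap $H$ of junctions keyed by abscissa, initially empty, and one recursive routine.

\medskip
\noindent\textbf{Routine} $\Pass(P,B)$, for a piece $P$ and a beam set $B\subseteq Y(P)$. For each right neighbor $Q$ of $P$, from bottom to top, do the following.
\begin{enumerate}
\item Cut $B$ at the two endpoints of $Y(Q)$. Discard the lower part, call the middle part $B_Q$, and keep the upper part as $B$. Thus $B_Q$ is the intersection of the original set with $Y(Q)$.
\item If $Q$ is dark and $B_Q\ne\emptyset$, then \emph{deliver} $B_Q$ to $Q$, as follows. Mark $Q$. Record the generator of the lowest beam of $B_Q$ as the \emph{parent} of $Q$, together with a height in that beam.
\begin{enumerate}
\item If $Q$ is not a junction, call $\Pass(Q,B_Q)$.
\item If $Q$ is a junction, store $B_Q$ on the edge $PQ$, and insert $Q$ into $H$ unless it is there.
\end{enumerate}
\end{enumerate}

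\noindent\textbf{The right-sweep.}
\begin{enumerate}
\item For each $P\in V_{i-1}$, call $\Pass(P,B)$, where $B$ is the single beam $Y(P)$ with generator $P$.
\item While $H$ is not empty, extract a leftmost junction $Q$. Take the sets stored on its left edges, merge them from bottom to top into one set $B$, and call $\Pass(Q,B)$.
\end{enumerate}

This is the whole algorithm. The next lemma shows that an edge never stores more than one set. The merges are therefore legal, since a set stored on $PQ$ lies in $Y(P)$, and these intervals are disjoint for different left neighbors $P$ of $Q$.

\begin{lemma}\label{lem:deliveries}
In one sweep, a junction is extracted at most once. It receives at most one delivery along each core edge, and none along other edges. Any other piece receives at most two deliveries.
\end{lemma}
\begin{proof}
Consider a right-sweep. When $Q$ is extracted, no junction in $H$ lies to its left, and $\Pass$ only moves right. All later deliveries thus go to pieces strictly to the right of $Q$, and $Q$ is not inserted again.

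It follows that no two top-level calls of $\Pass$ are made at the same piece. So a delivery to a piece $Q$ is determined by its \emph{trail} $P_0,P_1,\dots,P_k=Q$, where $P_0$ is the piece of the top-level call and $P_1,\dots,P_{k-1}$ are those of the nested calls. The trail is a simple path in $G$, its interior nodes are not junctions, and $P_1,\dots,P_k$ are dark.

We extend the trail to a route. If $P_0$ is a junction, there is nothing to do. Otherwise $P_0$ is lit. The lit pieces induce a connected subgraph containing $r$, because $A$ does and every delivery comes from a lit or marked neighbor. Prefix the trail with a shortest path of lit pieces from a junction to $P_0$. The result is a route.

In both cases, the trail is recovered from the route by deleting everything before the last lit piece, if there is one. Distinct deliveries to $Q$ thus give distinct routes to $Q$, each ending with the edge of its delivery. Now apply Observation~\ref{obs:routes}(b).
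\end{proof}

\begin{lemma}\label{lem:correct}
For each $i\ge0$, the set $V_i$ consists of the pieces of level $i$. For $i\geq 1$, every $Q\in V_i$ has a parent in $V_{i-1}$ that sees it at the recorded height.
\end{lemma}
\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. Suppose that a beam with generator $P$ is delivered to $Q$ in phase $i$. Every height in it has survived in each piece on its way from $P$, so $P$ sees $Q$ at that height. As $P$ has level $i-1$ and $Q$ is dark, $Q$ has level $i$.

Conversely, let $Q$ have level $i$. Then $Q$ is dark and sees a lit piece at some height $y$, say to its left. Walk left from $Q$ at height $y$ up to the first lit piece $P$. Since $P$ sees $Q$, its level is at least $i-1$, so $P\in V_{i-1}$. The call at $P$ in the right-sweep delivers $y$ to the next piece on the way back to $Q$. All pieces on this way are dark, and each one that receives $y$ passes it on, either at once or when extracted from $H$. Hence $Q$ is marked.
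\end{proof}

\begin{lemma}\label{lem:time}
Given $G$, the algorithm takes $O(n+h\log h)$ time and $O(n)$ space.
\end{lemma}
\begin{proof}
A piece $P$ receives deliveries in at most one phase. By Lemma~\ref{lem:deliveries}, $\Pass$ is called at $P$ at most twice in each sweep of that phase. It is also called once in each sweep of the phase after $P$ becomes lit, which makes at most six calls in all. Apart from the recursion, a call performs $O(\deg P)$ steps and beam operations, where the degree is taken in $G$. The same holds for the merging that follows the extraction of a junction. Heap operations aside, there are thus $O(n)$ steps and beam operations.

The junction $r$ is never dark. By Lemma~\ref{lem:deliveries} and Observation~\ref{obs:routes}(a), the other junctions receive at most $2\cdot 6h$ deliveries over the whole algorithm. This bounds the number of insertions into $H$ and the number of merges. The heap therefore costs $O(h\log h)$ time. By Lemma~\ref{lem:beams}, the beam sets cost $O(n+h\log h)$ time and $O(n)$ space.
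\end{proof}

We can now prove the theorem of \cite{MPSW}.

\begin{theorem}\label{thm:main}
Let $\calP$ be a set of $h$ pairwise-disjoint rectilinear obstacles with $n$ vertices in all, and let $s$ be a point of the free space. In $O(n+h\log h)$ time one can build a data structure of size $O(n)$ that, for any point $t$ of the free space, reports the link distance from $s$ to $t$ in $O(\log n)$ time, and a min-link rectilinear path in additional time proportional to its number of links.
\end{theorem}
\begin{proof}
Build the vertical decomposition by (F1) and preprocess it for point location by (F2). Compute levels and parents for both $\Av$ and $\Ah$. Then do the same with the two axes exchanged. By Lemma~\ref{lem:time}, the total time is $O(n+h\log h)$.

Given $t\neq s$, locate it in the two decompositions. By Lemmas~\ref{lem:levels} and~\ref{lem:correct}, the stored levels give the fewest links in a v-v-, an h-v-, an h-h-, and a v-h-path from $s$ to $t$. The least of these four numbers is the link distance. Following the corresponding parents from the piece containing $t$ gives the sequence and the heights from which Lemma~\ref{lem:levels} writes down the path.
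\end{proof}

\section{The Data Structure for Beam Sets}
\label{sec:beams}

It remains to implement the beam operations. No geometry is involved.

\begin{lemma}\label{lem:beams}
Starting with no beam sets, any sequence of $N$ operations, of which $M$ are merges, can be performed in $O(N+M\log(M+2))$ time and $O(N)$ space.
\end{lemma}
\begin{proof}
Keep each set in a balanced search tree (F3), with pointers to its lowest and highest beams. Creating, reading, and discarding a set take constant time; we do not reclaim memory.

Call a cut of a non-empty set at $y$ \emph{hard} if $y$ is strictly above the lowest beam and strictly below the highest one. All other cuts take constant time. Indeed, suppose $y$ is at most the top of the lowest beam. Then the lower part has at most one beam and is created anew. The upper part is the old tree, with its lowest beam shortened in place if necessary. The other case is symmetric. A hard cut is a search, a split, and possibly an insertion, and a merge is a concatenation. These take logarithmic time, including the renewal of the pointers. Each operation allocates $O(1)$ nodes.

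Give a set with $m$ beams the weight
\[
w(m)=\max\{0,\,2m-3\},
\]
and let $\Phi\ge0$ be the total weight of the existing sets. Initially $\Phi=0$. Since $w(0)=w(1)=0$, only merges and hard cuts need attention; no other operation increases $\Phi$. A merge increases $\Phi$ by at most $3$, because
\[
w(m_1+m_2)=(2m_1-3)+(2m_2-3)+3\le w(m_1)+w(m_2)+3 .
\]
Now consider a hard cut of a set with $m$ beams into parts with $m_1$ and $m_2$ beams. Here $m\ge2$, so the old weight is $2m-3$. There are two cases.
\begin{enumerate}
\item If $y$ lies in no beam, then $m_1,m_2\ge1$ and $m_1+m_2=m$. The new weights sum to at most $(2m_1-2)+(2m_2-2)=2m-4$.
\item If $y$ lies in a beam, then that beam is neither the lowest nor the highest. So $m_1,m_2\ge2$ and $m_1+m_2=m+1$. The new weights sum to $(2m_1-3)+(2m_2-3)=2m-4$.
\end{enumerate}
Every hard cut thus decreases $\Phi$ by at least $1$, and there are at most $3M$ hard cuts. Moreover, $\Phi\le3M$ at all times, so no set has more than $(3M+3)/2$ beams. The merges and hard cuts therefore take $O(M\log(M+2))$ time together.
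\end{proof}

\section{Conclusions}
\label{sec:conclude}

Staged illumination achieves the optimal bound of \cite{MPSW} once its light waits only at junctions and its search trees know their two ends. The number of obstacles enters the analysis of the search in one place, Observation~\ref{obs:euler}, where it counts the independent cycles of $G$. Our argument relies on the light in a sweep having a single direction, so it leaves open the question raised in \cite{MPSW} for paths with more than two orientations.

\end{document}
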